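\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\usepackage{hyperref}

\title{Shell-completeness and the homotopy type of the labelled coskeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\numberwithin{section}{part}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\hs}{{\widehat{\square}}}
\newcommand{\os}{{\overline{\square}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
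\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Gaucher proved that the category of all adjacency-preserving maps is the only category of cubes over which every cube is the coskeleton of its edges. We prove that this uniqueness holds up to homotopy, and in each dimension separately. Over an arbitrary category of cubes, the coskeleton of the edges of the $n$-cube either is the $n$-cube or has nonzero homology in degree $n$. In the second case its category of cube chains is not contractible either. Over the maximal category we then pass from cubes to arbitrary labelled graphs. We determine exactly when the labelled coskeleton is freely generated by a precubical set, when it is cellular and when it is cofibrant, and we compute its spaces of natural directed paths up to homotopy for every graph. An appendix disproves a conjectural presentation of the monoid of symmetries and transverse degeneracies.
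\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Presentation of the results}

A higher dimensional automaton records the independence of $n$ actions by filling the $n$-cube formed by their interleavings. The canonical way to fill cubes in a labelled graph is the labelled coskeleton, but over the box category $\square$ it creates too many of them \cite{Gau08}. In \cite{Gau10}, Gaucher considered all \emph{categories of cubes} $\A$. These lie between $\square$ and the category $\hs$ of all adjacency-preserving maps. His main theorem \cite[Theorems~3.1.15 and~3.1.24]{Gau10} says that the inclusions
\begin{equation}\label{unit}
\A[n]\subset \cosk_1^{\A}(\A[n]_{\leq 1}),
\end{equation}
or their labelled versions, are all isomorphisms if and only if $\A=\hs$. He also proved that over $\hs$, the coskeleton of a suitably relabelled synchronized product of two cubes is freely generated by a precubical set \cite[Theorem~4.1.8]{Gau10}. The directed homotopy theory of $\A$-sets was developed later in \cite{Gau24,Gau25,Gau26}. Its comparison theorems concern cofibrant $\A$-sets, and \cite[Section~5]{Gau25} verifies that this synchronized product has the expected cube chains. We strengthen both the uniqueness and the existence statements.

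The uniqueness theorem does not exclude that a smaller category yields a coskeleton of the right \emph{homotopy type}. It is asserted in \cite[Section~1.2]{Gau10} that this never happens, but the proofs there concern isomorphisms only, and we know of no later proof. Our main result, Theorem~\ref{main}, is the following alternative. \emph{For every category of cubes $\A$ and every $n\geq 2$, either \eqref{unit} is an isomorphism, or the coskeleton has nonzero $H_n$ and its category of cube chains has nonzero $H_{n-1}$.} Nothing is assumed about $\A$, not even thickness in the sense of \cite{Gau25}, and nothing is assumed about the other dimensions. Homology is that of the category of elements. The choice of invariants matters: the assertion is false for the natural realization of \cite{Gau24} (Corollary~\ref{notnat}).

For existence, we work over $\hs$ with an \emph{arbitrary} labelled graph. Theorem~\ref{criterion} gives necessary and sufficient conditions for its coskeleton to be cofibrant, to be cellular, and to be freely generated by a precubical set. They only involve paths of length at most three. The case of synchronizations between any number of actions (Corollary~\ref{sync}) contains \cite[Theorem~4.1.8]{Gau10}. With no condition on the graph, Theorem~\ref{nat} shows that the space of natural directed paths of the coskeleton has one contractible component for each trace.

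Two ingredients are classical. Convex sets of permutations are sets of linear extensions (Tits; see \cite{BW91}), a fact related to Bandelt's description of the retracts of hypercubes \cite{Ban84}. A cube axiom forces traces to be sets of linear extensions: this is due to Bracho, Droste and Kuske \cite{BDK97}, see also \cite[Section~2]{MM07}. We prove the versions that we need.

\section{Outline of the paper and reading guide}

Section~\ref{sec-cosk} describes the cubes of a coskeleton. Section~\ref{sec-monoid} studies the monoid $\hs([n],[n])$ and proves the key combinatorial fact, Theorem~\ref{primitive}. Section~\ref{sec-main} proves the main theorem. Sections~\ref{sec-graph}, \ref{sec-free} and~\ref{sec-paths} treat labelled graphs. They use neither Theorem~\ref{primitive} nor Theorem~\ref{main}. Section~\ref{sec-conj} shows that \cite[Conjecture~3.1.21]{Gau10} fails for every $n\geq 4$.

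\section{Prerequisites}

We use the notation of \cite{Gau10}, except that $f^*(x)$ is written $xf$. In particular $\LL$ is the free functor from precubical sets to $\hs$-sets. We take the following facts from the literature.
\begin{itemize}
\item[(P1)] A map $[p]\to[n]$ of $\hs$ is uniquely of the form $\delta g$ with $g\in\hs([p],[p])$ and $\delta\in\square$ \cite[Proposition~3.1.14]{Gau10}. The bijective maps of $\hs$ are the permutations of coordinates \cite[Lemma~5.1.1]{Gau10}.
\item[(P2)] For a precubical set $K$, every $p$-cube of $\LL(K)$ is uniquely of the form $yg$ with $y\in K_p$ and $g\in\hs([p],[p])$ \cite[Proposition~4.1.3 and the remark after it]{Gau10}.
\item[(P3)] Any two reduced words of a permutation are related by braid and commutation moves \cite[Theorem~3.3.1]{BB05}.
\end{itemize}
The homology of a category is the integral homology of its nerve. Graphs are directed and may have loops and multiple edges.

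\part{About coskeleta and adjacency-preserving maps}

\section{The cubes of a coskeleton}\label{sec-cosk}

\subsection*{Categories of cubes}

We regard $[n]$ as the poset of subsets of $\ang n=\{1,\dots,n\}$, and write $S+i$ for $S\cup\{i\}$ when $i\notin S$. Let $Q_n$ be the graph with vertex set $[n]$ and edges $S\to S+i$. Then $\hs([p],[n])$ is the set of graph maps $Q_p\to Q_n$. The category $\square$ consists of the face inclusions which keep the order of the coordinates. A category of cubes is any category $\A$ with $\square\subset\A\subset\hs$. An $\A$-set is a presheaf on $\A$, and $\A[n]=\A(-,[n])$.

\begin{nota}
Let $M_n=\hs([n],[n])$. It is the monoid of monotone maps $[n]\to[n]$ preserving cardinality, and its group of units is $\Sym_n$. The product of $f\in M_m$ and $g\in M_n$ is $f\otimes g\in M_{m+n}$. For $a\neq b$, let $\sigma_{ab}$ be the transposition, and let $\gamma_{ab}\in M_n$ replace $b$ by $a$ in the sets containing $b$ but not $a$, and fix the other sets. Let $\os$ be the category generated by $\square$, the $\sigma_{ab}$ and the $\gamma_{ab}$.
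\end{nota}

Thus $\gamma_{ab}$ puts the maximum of the coordinates $a,b$ in position $a$ and their minimum in position $b$. One has $\gamma_{ba}=\sigma_{ab}\gamma_{ab}$.

\begin{prop}\label{lower}
If $\A([n],[n])$ contains $\Sym_n$ and all $g\otimes 1$ with $g\in M_{n-1}$, then $\A([p],[n])=\hs([p],[n])$ for all $p<n$.
\end{prop}

\begin{proof}
Write a map $[p]\to[n]$ as $\delta g$ by (P1). One has $\delta=\pi\delta'$, where $\pi\in\Sym_n$ and $\delta'\in\square$ inserts constants in the last $n-p$ coordinates. Then $\delta g=\pi(g\otimes1\otimes\dots\otimes1)\delta'$.
\end{proof}

\subsection*{Labels}

A $1$-dimensional $\A$-set is a graph $G$, and by adjunction the $p$-cubes of $\cosk_1^\A(G)$ are the graph maps $Q_p\to G$. In particular, \eqref{unit} is the inclusion $\A([p],[n])\subset\hs([p],[n])$ in dimension $p$.

Let $\Sigma$ be the set of labels. The $\A$-set of labels $\Lambda_\A=\Sh_\A\LL_\A(!\Sigma)$ is the reflection of the free $\A$-set on the words of $\Sigma$ into the $\A$-sets whose cubes of dimension at least $2$ are determined by their boundaries. It has one vertex and its edges are the labels. By induction, a cube of $\Lambda_\A$ is determined by the labels of its edges. The labelled coskeleton is a pullback of the unlabelled one \cite[Section~2.3]{Gau10}. So the $p$-cubes of $\cosk_1^{\A,\Sigma}(G)$ are the graph maps $Q_p\to G$ for which the induced labelling of $Q_p$ comes from $\Lambda_\A$. If all edges of $G$ have the same label, this condition is empty.

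An explicit description of $\Lambda_\hs$ is left open in \cite[Section~5.1]{Gau10}. Here is one.

\begin{prop}\label{labels}
The $p$-cubes of $\Lambda_\hs$ are the labellings of the edges of $Q_p$ such that the two paths around each square carry the same multiset of labels.
\end{prop}

\begin{proof}
These labellings form a $\hs$-set $\Lambda'$ whose cubes are determined by their edges. The obvious map $\LL(!\Sigma)\to\Lambda'$ therefore factors through a map $\Lambda_\hs\to\Lambda'$, which is injective. Conversely, take a labelling in $\Lambda'_p$. All paths from $\varnothing$ to $S$ carry the same multiset $\mu(S)$. Choose a word $a\in\Sigma^p$ with multiset $\mu(\ang p)$. Let $f(S)$ consist, for each letter occurring $k$ times in $\mu(S)$, of the first $k$ positions of that letter in $a$. Then $f\in M_p$, and the cube $af$ of $\LL(!\Sigma)$ has the given labelling.
\end{proof}

\section{Retracts and primitive maps}\label{sec-monoid}

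\subsection*{Retracts of a cube}

A \emph{chamber} is a maximal chain of $[n]$. We identify $w\in\Sym_n$ with the chamber formed by the sets $w_k=\{w(1),\dots,w(k)\}$. If $s_i$ is the transposition $(i\ i+1)$, then $w$ and $ws_i$ differ only in rank $i$; we call them \emph{adjacent}. The distance between two chambers in the adjacency graph is the number of pairs that they order differently. A set of chambers is \emph{convex} if it contains all geodesics between its elements. A map $f\in M_n$ acts on chambers, and $f(ws_i)\in\{f(w),f(w)s_i\}$.

For a partial order $\prec$ on $\ang n$, let $J(\prec)\subset[n]$ be the set of order ideals. The chambers contained in $J(\prec)$ are the linear extensions. They cover $J(\prec)$, and they form a convex set, since a geodesic only reverses pairs on which its ends disagree.

\begin{prop}\label{retract}
\begin{enumerate}
\item Every nonempty convex set of chambers is the set of linear extensions of a partial order.
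\item The image of an idempotent of $M_n$ is of the form $J(\prec)$.
\item Every $J(\prec)$ is the image of an idempotent of $\os([n],[n])$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\prec$ be the intersection of the linear orders in the convex set $E$. If $E$ misses a linear extension of $\prec$, then by connectedness there is $w\in E$ such that $ws_i\notin E$ is a linear extension. Some $v\in E$ orders $w(i),w(i+1)$ as $ws_i$ does. Then $ws_i$ lies on a geodesic from $w$ to $v$, a contradiction.

(2) The image of an idempotent $e$ is the union of its fixed chambers. Along a geodesic between two fixed chambers, $e$ cannot collapse any step, because it would shorten the geodesic. So $e(ws_i)=e(w)s_i$ at each step, and the geodesic is fixed. Now apply (1).

(3) Let $g$ be the composite, in any order, of the $\gamma_{ab}$ with $a\prec b$. It fixes the ideals. Fix a linear extension, and give a set the sum of the positions of its elements as weight. Then $g$ strictly lowers the weight of every set which is not an ideal. So a high power of $g$ is a retraction onto $J(\prec)$.
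\end{proof}

In particular, $\os$ contains the retraction $r_w:S\mapsto w_{|S|}$ onto each chamber $w$.

\subsection*{Primitive maps}

The next lemma says that a map defined on a proper retract can be extended without folding some square on the border of the retract.

\begin{lem}\label{extend}
Let $J=J(\prec)\neq[n]$ and $f\in M_n$. There are $D\in J$, $i,j\notin D$ and $f'\in M_n$ such that
\[D+i,\ D+i+j\in J,\qquad D+j\notin J,\qquad f'|_J=f|_J,\qquad f'(D+i)\neq f'(D+j).\]
\end{lem}

\begin{proof}
Choose $j$ covering $i$ for $\prec$. Removing this one relation gives a partial order $\prec'$. Put $J'=J(\prec')$ and $D=\{k\mid k\prec j\}\setminus\{i\}$. Then $D$, $D+i$ and $D+i+j$ belong to $J$, and $D+j\in J'\setminus J$.

A set of $J'\setminus J$ contains $j$ but not $i$, hence no element above $j$. So it has the form $I+j$ with $I\in J$, $D\subset I$ and $i\notin I$. The sets $I+i$ and $I+i+j$ then belong to $J$. Define $b$ by $f(D+i+j)=f(D+i)+b$. Extend $f|_J$ to $J'$ by
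\[\bar f(I+j)=\begin{cases} f(I)+b&\text{if } b\notin f(I+i),\\ f(I+i)&\text{if } b\in f(I+i).\end{cases}\]
This map preserves cardinality. To see that it is monotone, consider the edges of $J'$ which are not in $J$. They are of the forms $I\to I+j$, $I+j\to I+i+j$ and $I+j\to I'+j$. The first two are respected because $b\in f(D+i+j)\subset f(I+i+j)$. The third is respected if $I$ and $I'$ fall in the same case of the definition. Otherwise $b\notin f(I+i)$ and $b\in f(I'+i)$, so that $f(I)+b\subset f(I'+i)$.

Let $f'$ be $\bar f$ precomposed with a retraction onto $J'$. Then $f'(D+j)$ contains $b$ and $f'(D+i)$ does not.
\end{proof}

\begin{defn}
Let $A$ be a submonoid of $M_n$. A map $f\in M_n$ is \emph{$A$-primitive} if $f=ha$ with $h\in M_n$ and $a\in A$ implies that $a$ is bijective.
\end{defn}

\begin{thm}\label{primitive}
For every proper submonoid $A$ of $M_n$, there is an $A$-primitive map outside $A$.
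\end{thm}

\begin{proof}
Choose $f\notin A$ with $fA$ maximal for inclusion. If $f\in hA$, then $h\notin A$ and $fA\subset hA$. By maximality,
\begin{equation}\label{max}
f\in hA\ \Longrightarrow\ h\in fA.
\end{equation}
Suppose that $f=ha$ with $a\in A$ not bijective. By \eqref{max}, $f=fa'a$ for some $a'\in A$. So the finite monoid $B=\{c\in A\mid fc=f\}$ contains a non-bijective map. Choose $e\in B$ with an image $J$ of least cardinality. Replacing $e$ by a power, we may assume that it is idempotent. Then $J=J(\prec)\neq[n]$ by Proposition~\ref{retract}. Let $D,i,j,f'$ be given by Lemma~\ref{extend}.

One has $f'e=fe=f$. By \eqref{max}, $f'=fc$ with $c\in A$. Put $u=ec$, so that $f'=fu$ and $u$ takes its values in $J$. Since $fue=f'e=f$, the map $ue$ belongs to $B$. Its image $u(J)$ is therefore all of $J$. Thus $u|_J$ is a monotone bijection of a finite poset to itself, hence an automorphism.

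The only element of $J$ strictly between $D$ and $D+i+j$ is $D+i$. So the only element of $J$ strictly between $u(D)$ and $u(D+i+j)$ is $u(D+i)$. But $u(D+j)$ is such an element. Hence $u(D+j)=u(D+i)$, and $f'(D+j)=f'(D+i)$. This contradiction shows that $f$ is $A$-primitive.
\end{proof}

\part{Mathematical treatment}

\section{Shell-completeness up to homotopy}\label{sec-main}

\subsection*{Statement}

\begin{defn}
Let $X$ be an $\A$-set. The \emph{category of elements} $\El(X)$ has the cubes of $X$ as objects, and a morphism $xf\to x$ for each cube $x$ and each map $f$ of $\A$ composable with it.

A \emph{cube chain} from $\alpha$ to $\beta$ is a map $\A[n_1]\vee\dots\vee\A[n_r]\to X$, with $r\geq1$ and all $n_i\geq1$, taking the initial vertex to $\alpha$ and the final vertex to $\beta$. In this wedge the final vertex of each cube is glued to the initial vertex of the next one; the glued vertices are the \emph{junctions}. The category $\Ch_{\alpha,\beta}(X)$ has the cube chains as objects. Its morphisms are the maps of wedges over $X$ preserving the initial and the final vertex.
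\end{defn}

The nerve of $\El(X)$ is the homotopy colimit of the geometric cubes of $X$. Cube chains are due to Ziemia\'nski, who proved that for a precubical set they model the space of directed paths \cite{Zie20}. They are carried over to thick categories of cubes in \cite{Gau25}.

\begin{thm}\label{main}
Let $\A$ be any category of cubes, let $n\geq2$, and let $X=\cosk_1^\A(\A[n]_{\leq1})$. The following conditions are equivalent:
\begin{enumerate}
\item $\A([n],[n])=\hs([n],[n])$.
\item The inclusion $\A[n]\subset X$ is an isomorphism.
\item $\El(X)$ is contractible.
\item $\Ch_{\varnothing,\ang n}(X)$ is contractible.
\item $H_n(\El(X))=0$.
\item $H_{n-1}(\Ch_{\varnothing,\ang n}(X))=0$.
\end{enumerate}
\end{thm}

By Proposition~\ref{lower}, (1) implies (2). If (2) holds, then both categories have a terminal object, whence (3)--(6). It remains to construct nonzero homology classes when (1) fails. We treat the two categories together.

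\subsection*{Detecting homology classes}

\begin{nota}
Let $M=M_n$ and $A=\A([n],[n])$. Let $(\C,d,\F)$ be one of the following triples.
\begin{itemize}
\item $\C=\El(X)$, $d=n$, and $\F$ is the poset of proper faces of $[n]$.
\item $\C=\Ch_{\varnothing,\ang n}(X)$, $d=n-1$, and $\F$ is the poset of nonempty chains of $[n]\setminus\{\varnothing,\ang n\}$, ordered by reverse inclusion.
\end{itemize}
\end{nota}

In both cases the nerve of $\F$ is a sphere of dimension $d-1$: it subdivides the boundary of the $n$-cube or of the $(n-1)$-simplex. A map $f\in M$ acts on $\F$, taking a face $[S,S']$ to $[f(S),f(S')]$ and a chain to its image. Let $\varepsilon(f)$ be the degree of this action. It is $\sgn(f)$ if $f$ is a permutation. Otherwise $f$ misses a vertex of the sphere and $\varepsilon(f)=0$. Put
\[\boxed{V=\Z M/\langle fa-\varepsilon(a)f\mid f\in M,\ a\in A\rangle}\]
and write $[z]$ for the class of $z\in\Z M$.

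For $\varnothing\neq T\subsetneq\ang n$, let $W_T=\{S\in[n]\mid S\subset T\text{ or }S\supset T\}$. Call $z\in\Z M$ \emph{closed} if, for every such $T$, its restriction to $W_T$ vanishes as a formal sum of maps $W_T\to[n]$.

\begin{prop}\label{theta}
There is a homomorphism $\Theta:H_d(\C)\to V$ with the following properties.
\begin{enumerate}
\item If $z$ is closed, then $[z]$ is in the image of $\Theta$.
\item If $\A([p],[n])=\hs([p],[n])$ for all $p<n$, then for each $h\in M$ there is an integer $k$ such that $[h]-k[1]$ is in the image of $\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
The elements of $M=X_n$ are objects of $\C$. The only morphisms out of them are the $fa\to f$ with $a\in A$. Let $\C'$ be the full subcategory of the other objects, and let $\R\subset\C'$ be the full subcategory of those which lie in $\A[n]$. Composition with $f\in M$ is a functor $\R\to\C'$, and $A$ acts on $\R$ in this way. A morphism from $c\in\C'$ to $f\in M$ is the same as an object $c'$ of $\R$ with $fc'=c$.

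There is an $A$-equivariant functor $\rho:\R\to\F$. It takes a cube to the face that it spans, and a cube chain to the set of its junctions. The latter rule is functorial because a map of wedges sends each cube into a single cube, so that every junction of the target is the image of a junction. The face maps of $\square$ give a functor $\iota:\F\to\R$ with $\rho\iota=1$.

We use unnormalized chains. A simplex of the nerve of $\C$ which is not in $\C'$ has the form
\[c_0\to\dots\to c_p\to f_0\to\dots\to f_q,\qquad p\geq-1,\ q\geq0,\ c_i\in\C',\ f_i\in M.\]
It amounts to the map $f_q$, a sequence of $q$ elements of $A$, and a $p$-simplex of $\R$ (empty if $p=-1$). So $C_*(\C,\C')$ is the total complex of the bar construction
\[\Z M\otimes(\Z A)^{\otimes q}\otimes\widetilde C_p(\R),\]
graded by $p+q+1$, where $\widetilde C_*$ denotes augmented chains. The functor $\rho$ maps it to the same construction with $\F$ in place of $\R$. The homology of $\widetilde C_*(\F)$ is concentrated in degree $d-1$, where it is $\Z$ with $A$ acting by $\varepsilon$. The second total complex therefore has homology $\operatorname{Tor}^{\Z A}_q(\Z M,\Z_\varepsilon)$ in degree $d+q$. In degree $d$ this is $V$. We let $\Theta$ be the composite $H_d(\C)\to H_d(\C,\C')\to V$.

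For a reduced $(d-1)$-cycle $\eta$ of $\R$ and $f\in M$, let $f*\eta$ be the cone on $f\eta$ with apex $f$. Its boundary is $(-1)^df\eta$. As a relative cycle it is sent to $k[f]$, where $k\in\Z$ is the class of $\rho\eta$. Let $\zeta$ be the image by $\iota$ of a fundamental cycle of $\F$. Then $f*\zeta$ is sent to $[f]$.

(1) For each simplex $\xi$ of $\iota(\F)$, all cubes occurring in $\xi$ lie in a single $W_T$. In the first case this is because every facet lies in some $W_T$. In the second case, take for $T$ a junction of the coarsest chain of $\xi$. The simplex $f\xi$ then depends only on $f|_{W_T}$. So if $z$ is closed, then $z\zeta=0$, and $z*\zeta$ is a cycle of $\C$ with image $[z]$.

(2) Here $\R=\C'$, so $h*\zeta-1*(h\zeta)$ is defined. It is a cycle of $\C$, and its image has the required form.
\end{proof}

\subsection*{Closed elements}

\begin{nota}
For $a\neq b$ in $\ang n$, let $\omega_{ab}=1+\sigma_{ab}-\gamma_{ab}-\gamma_{ba}\in\Z M$.
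\end{nota}

\begin{lem}\label{tree}
Let $\Omega$ be the product, in any order, of the $\omega_{ab}$ over the edges $\{a,b\}$ of a tree with vertex set $\ang n$. Then $\Omega h$ is closed for every $h\in M$.
\end{lem}

\begin{proof}
Since $h(W_T)\subset W_{h(T)}$, we may assume $h=1$. Fix $T$. If $a,b$ are both in $T$ or both outside $T$, then the four terms of $\omega_{ab}$ preserve $W_T$. If $a\in T$ and $b\notin T$, then every set of $W_T$ containing $b$ contains $a$. So $\gamma_{ab}=1$ and $\gamma_{ba}=\sigma_{ab}$ on $W_T$, and $\omega_{ab}$ vanishes on $W_T$. The tree has an edge of the second kind, and the rightmost such factor kills the product.
\end{proof}

\subsection*{End of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $A\neq M$. We show that $\Theta\neq0$. Let $H=A\cap\Sym_n$, which is a group, and let
\[A'=\{g\in M_{n-1}\mid g\otimes1\in A\},\]
which is a submonoid of $M_{n-1}$. If $h$ is $A$-primitive, then no element of $hH$ has a non-bijective right factor in $A$. So the indicator function of $hH$ induces a homomorphism $\lambda_h:V\to\Z/2$. There are three cases.

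\smallskip
\emph{First case: $H\neq\Sym_n$.} Sending non-bijective maps to zero gives a homomorphism from $V$ to the induced representation $\Q\Sym_n\otimes_{\Q H}\sgn$. It takes the class of a product of elements $\omega_{ab}$ to $v=\bigl(\prod(1+\sigma_{ab})\bigr)\otimes1$. We construct a tree one edge at a time, multiplying on the left and keeping $v\neq0$. For the first edge, take a transposition outside $H$.

Suppose that the current tree has vertex set $K$, and let $c\notin K$. If $(1+\sigma_{ac})v=0$ for all $a\in K$, then the symmetric group of $K+c$, which these transpositions generate, acts on $v$ by the sign. But the last transposition used belongs to this group and fixes $v$. So $v=0$, a contradiction. Hence some edge $\{a,c\}$ can be added.

We end with a tree on $\ang n$ such that $[\Omega]\neq0$. By Lemma~\ref{tree} and Proposition~\ref{theta}(1), $\Theta\neq0$.

\smallskip
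\emph{Second case: $H=\Sym_n$ and $A'=M_{n-1}$.} By Theorem~\ref{primitive} there is an $A$-primitive map $h\notin A$. By Propositions~\ref{lower} and~\ref{theta}(2), some $[h]-k[1]$ is in the image of $\Theta$. Since $1\notin hH$, the homomorphism $\lambda_h$ takes the value $1$ on it.

\smallskip
\emph{Third case: $H=\Sym_n$ and $A'\neq M_{n-1}$.} By Theorem~\ref{primitive} there is an $A'$-primitive map $f\notin A'$. It is not bijective, because $\Sym_{n-1}\subset A'$. Put $h=f\otimes1$.

We claim that $h$ is $A$-primitive. Let $h=h'a$ with $a\in A$. Moving a permutation from $h'$ to $a$, we may assume $a(\{n\})=\{n\}$, whence $h'(\{n\})=\{n\}$. If $n\notin S$, then $n\notin h(S)$, so $n\notin a(S)$, and then $a(S+n)=a(S)+n$. Thus $a=a'\otimes1$ with $a'\in A'$. The map $h'$ fixes $\ang{n-1}$, so it restricts to a map $h''\in M_{n-1}$ with $f=h''a'$. Hence $a'$ and $a$ are bijective.

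Write $h_c$ for the $c$-th coordinate of $h$, a nonconstant monotone Boolean function, and $\nu(h_c)$ for the number of variables on which it depends. Let $P=\{c\mid\nu(h_c)=1\}$. If $h_c$ is the variable $t$, then no other coordinate depends on $t$, because adding $t$ to a set adds exactly one element to its image. So $P\neq\ang n$, as $h$ is not a permutation. Moreover $n\in P$. Choose $b\notin P$ and put
\[\Omega=\prod_{c\in P}\omega_{cb}\ \prod_{c\notin P+b}\omega_{cn}.\]
These pairs form a tree on $\ang n$. Each factor $\omega_{cc'}$ has exactly one index in $P$, and its first index $c$ occurs in no factor to its left.

Expand $\Omega$ by choosing one of the four terms in each factor. Consider a choice which is not the identity everywhere, with product $u$. Let $\omega_{cc'}$ be the rightmost factor in which the chosen term is not $1$. Then $(uh)_c$ is $h_{c'}$, $\max(h_c,h_{c'})$ or $\min(h_c,h_{c'})$. The functions $h_c$ and $h_{c'}$ depend on disjoint sets of variables, of different sizes. So $\nu((uh)_c)$ is $\nu(h_{c'})$ or $\nu(h_c)+\nu(h_{c'})$, and it differs from $\nu(h_c)$. Therefore $uh\notin h\Sym_n$. It follows that $\lambda_h([\Omega h])=1$. By Lemma~\ref{tree} and Proposition~\ref{theta}(1), $\Theta\neq0$.
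\end{proof}

\begin{cor}
The category $\hs$ is the only category of cubes $\A$ for which all labelled coskeleta $\cosk_1^{\A,\Sigma}(\A[a_1,\dots,a_n]_{\leq1})$ have acyclic categories of elements. The same is true for the categories of cube chains from $\varnothing$ to $\ang n$.
\end{cor}

\begin{proof}
Over $\hs$ these coskeleta are cubes by Proposition~\ref{labels}. Conversely, take $a_1=\dots=a_n$. Theorem~\ref{main} gives $\A([n],[n])=M_n$ for all $n$, and $\A=\hs$ by (P1).
\end{proof}

\part{Computer-scientific application}

In this part, $G$ is an arbitrary graph labelled by $\Sigma$, and $X=\cosk_1^{\hs,\Sigma}(G)$.

\section{The coskeleton of a labelled graph}\label{sec-graph}

\begin{defn}
Two distinct paths of length two of $G$ are \emph{twins} if they have the same source, the same target and the same multiset of labels. For paths $p,q$ of length $n$, write $p\sim_iq$ if $p=q$, or if $q$ is obtained from $p$ by replacing its steps $i,i+1$ by a twin. A \emph{trace} of length $n\geq1$ is a class of the equivalence relation generated by the $\sim_i$.
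\end{defn}

By Proposition~\ref{labels}, an $n$-cube of $X$ is a graph map $x:Q_n\to G$ taking the two paths around each square to equal or twin paths. It takes each chamber $w$ to a path $x(w)$, and all these paths lie in one trace. Let $X(u)$ be the set of cubes with trace $u$.

\begin{prop}\label{chambers}
Let $n\geq1$.
\begin{enumerate}
\item The $n$-cubes of $X$ correspond bijectively to the maps $x$ from $\Sym_n$ to paths of length $n$ such that $x(w)\sim_ix(ws_i)$ for all $w$ and $i$.
\item If $p\sim_iq$, there is a cube $x$ with $x(1)=p$ and $x(s_i)=q$.
\item The sets $X(u)$ are the connected components of $X_n$ for the action of $M_n$, and also for that of $\os([n],[n])$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The chambers containing a given vertex of rank $k$ are connected by the $s_i$ with $i\neq k$, and the corresponding $\sim_i$ preserve the $k$-th vertex of a path. The chambers containing a given edge from rank $k-1$ to rank $k$ are connected by the $s_i$ with $i\neq k-1,k$, and the corresponding $\sim_i$ preserve the $k$-th step. So such a map comes from a unique graph map, which is a cube.

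(2) Put $x(w)=p$ if $w_i=\ang i$, and $x(w)=q$ otherwise.

(3) The action preserves $X(u)$. The cube $xr_w$ is constant with value $x(w)$. So each cube is connected to a constant one, and the constant cubes of $X(u)$ are connected by (2).
\end{proof}

A wedge of cubes of total dimension $n$ is a subposet $W=J(\prec)$ of $[n]$: cut $\ang n$ into consecutive blocks, and let each block precede the following ones. Let $e_W\in\os$ be a retraction onto $W$.

\begin{prop}\label{wedge}
If $\xi$ is a cube chain of $X$ defined on $W$, then $\xi e_W$ is an $n$-cube of $X$ extending $\xi$.
\end{prop}

\begin{proof}
The map $e_W$ sends a square either into one cube of the wedge, or onto a single path through a junction.
\end{proof}

\section{Free and cofibrant coskeleta}\label{sec-free}

\subsection*{The criterion}

Following \cite{Gau24}, a $\hs$-set is \emph{cellular} if it is obtained from $\varnothing$ by attaching cells along the inclusions $\partial\hs[n]\subset\hs[n]$. It is \emph{cofibrant} if it is a retract of a cellular one.

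\begin{lem}\label{cofibrant}
A $\hs$-set $Y$ is cellular if and only if each $Y_n$ is a free right $M_n$-set. It is cofibrant if and only if each connected component of each $Y_n$ is isomorphic to $eM_n$ for an idempotent $e$.
\end{lem}

\begin{proof}
Attaching an $n$-cell adds a copy of $M_n$ in dimension $n$ and changes nothing else. Conversely, if all $Y_n$ are free, attach one cell for each basis element, in order of dimension.

The retracts of free $M_n$-sets are the coproducts of retracts of $M_n$, that is, of sets $eM_n$. This gives one half of the second statement. Conversely, choose equivariant maps $i_n:Y_n\to Z_n$ and $r_n:Z_n\to Y_n$ with $Z_n$ free and $r_ni_n=1$. For $f:[m]\to[n]$ with $m<n$ and $z\in Z_n$, put $zf=i_m(r_n(z)f)$. This makes $Z$ a cellular $\hs$-set of which $Y$ is a retract.
\end{proof}

Consider the following conditions on $G$.
\begin{itemize}
\item[(C1)] Each path of length two has at most one twin.
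\end{itemize}
Under (C1), let $ps_i$ be the result of replacing the steps $i,i+1$ of $p$ by their twin, when it exists. This is a partial involution without fixed points.
\begin{itemize}
\item[(C2)] On paths of length three, $s_1s_2s_1=s_2s_1s_2$ as partial maps.
\item[(C3)] There is no path $p$ of length three with $ps_1$ and $ps_2$ defined and equal.
\item[(C4)] Each path of length two has a twin.
\end{itemize}
Under (C1)--(C4), the group $\Sym_3$ acts on the right on the paths of length three.
\begin{itemize}
\item[(C5)] The twin of a path labelled $(a,b)$ is labelled $(b,a)$. Moreover one can mark one path in each pair of twins so that every trace of length three contains a path $p$ with this property: for all $w\in\Sym_3$ and $i=1,2$, the steps $i,i+1$ of $pw$ are marked if and only if $w(i)<w(i+1)$.
\end{itemize}
Condition (C2) is the cube property of \cite{MM07}. Condition (C3) is automatic if parallel edges have distinct labels.

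\begin{thm}\label{criterion}
The labelled coskeleton $X$ of $G$ is
\begin{enumerate}
\item cofibrant if and only if {\rm(C1)--(C3)} hold;
\item cellular if and only if {\rm(C1)--(C4)} hold;
\item isomorphic to $\LL(K)$ for a labelled precubical set $K$ if and only if {\rm(C1)--(C5)} hold.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Necessity in (1) and (2).} Suppose that $X(u)\cong eM_n$. Let $c$ be the cube corresponding to $e$, and let $E$ be the convex set of chambers fixed by $e$. Then $f\mapsto cf$ is a bijection $eM_n\to X(u)$.

Each path of $u$ is the value of a constant cube $cf$, hence is $c(w)$ for some $w\in E$. If $c(w)=c(v)$ with $w,v\in E$, then $cr_w=cr_v$, so $w=v$. Thus $c:E\to u$ is bijective. By Proposition~\ref{chambers}(2), if $c(w)\sim_ic(v)$ then $w=f(1)$ and $v=f(s_i)$ for some $f\in eM_n$. So $c(w)\sim_ic(v)$ if and only if $v\in\{w,ws_i\}$.

For $n=2$ this gives (C1). For $n=3$ it gives (C3), and (C2) by convexity. If $X$ is cellular, we may take $e=1$, which gives (C4).

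\smallskip
\emph{Sufficiency in (1) and (2).} Assume (C1)--(C3). The partial maps $s_i$ on paths of length $n$ satisfy the braid and commutation relations. By (P3), each $w\in\Sym_n$ defines a partial map $q\mapsto qw$, computed with any reduced word. We have the following rule.
\begin{itemize}
\item[$(*)$] If $qw$ is defined, then $q(ws_i)$ is defined if and only if $(qw)s_i$ is, and they are equal.
\end{itemize}
This is the definition if $ws_i$ is longer than $w$. Otherwise $qw=(q(ws_i))s_i$, and both sides are defined and equal because $s_i$ is a partial involution.

Fix a path $p$ with trace $u$, and let $E=\{w\mid pw\text{ is defined}\}$. By $(*)$, the map $w\mapsto pw$ sends $E$ onto $u$. Let $w,v\in E$. One passes from $pw$ to $pv$ by moves $s_i$ whose product is $w^{-1}v$, so $(pw)(w^{-1}v)$ is defined by $(*)$. Every reduced word of $w^{-1}v$ can then be applied to $pw$, and by $(*)$ the corresponding geodesic stays in $E$. Thus $E$ is convex. By Proposition~\ref{retract}, it is the set of chambers of a lattice of ideals $J$, the image of an idempotent $e$. By Proposition~\ref{chambers}, $c(w)=p\,e(w)$ defines a cube $c\in X(u)$.

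We claim that $c$ is injective on $E$. Suppose that $c(w)=c(v)$ with $w\neq v$ in $E$, and let $k$ be least with $w(k)\neq v(k)$. The square with bottom $w_{k-1}$ and directions $w(k),v(k)$ lies in $J$. So its two paths extend to chambers $t$ and $ts_k$ of $E$, and $c$ takes them to twins. These twins have the same first step, say they are $(a,b)$ and $(a,b')$. Then $b\neq b'$ are parallel edges with the same label. If $k=n-1$, they are the last steps of $c(w)$ and $c(v)$, which is absurd. Otherwise some edge $a'$ follows them, and $(a,b,a')s_1=(a,b',a')=(a,b,a')s_2$, against (C3).

So $c:E\to u$ is a bijection, and by $(*)$ one has $c(w)\sim_ic(v)$ if and only if $v\in\{w,ws_i\}$. Apply Proposition~\ref{chambers}(1) to $G$, and to $Q_n$ with a single label. It follows that
\begin{equation}\label{cyclic}
eM_n\longrightarrow X(u),\qquad f\longmapsto cf,
\end{equation}
is bijective. Under (C4), one has $E=\Sym_n$ and $e=1$. We conclude by Lemma~\ref{cofibrant}.

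\smallskip
\emph{Proof of (3).} By (P2) and (2), we may assume (C1)--(C4). Call a cube \emph{regular} if it takes the two paths around each square to twins. In \eqref{cyclic}, $cf$ is regular if and only if $f(ws_i)=f(w)s_i$ for all $w,i$, that is, if and only if $f$ is a permutation. So the regular cubes of $X(u)$ form one free $\Sym_n$-orbit, and they are exactly the generators of $X(u)$.

If $X=\LL(K)$, then $K$ has exactly one cube in each trace, and this cube is regular. Mark the paths $y(1)$ for $y\in K_2$. Opposite edges of $y$ have the same label, and the paths $p=y(1)$ for $y\in K_3$ are as required in (C5).

Conversely, assume (C5). For a regular cube $x$ and distinct $a,b\notin S$, write $a<_Sb$ if $x$ takes the path $S\to S+a\to S+a+b$ to a marked path. Apply (C5) to the $3$-face with bottom $S$ and directions $a,b,b'$. It shows that $<_S$ is a linear order on $\{a,b,b'\}$, and that $a<_Sb$ if and only if $a<_{S+b'}b$. So all the $<_S$ are restrictions of one linear order on $\ang n$. In each trace there is exactly one regular cube for which this is the usual order. These cubes are stable under face maps, and their opposite edges have equal labels. With the vertices, they form a labelled precubical set $K$. Since $K_n$ is a basis of $X_n$, the map $\LL(K)\to X$ is an isomorphism by (P2).
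\end{proof}

Paths of length two do not suffice. The Hasse diagram of the face lattice of a square, with a single label, satisfies (C1), (C3) and (C4), but not (C2).

\subsection*{Synchronization of several actions}

Let $\E$ be a set of nonempty subsets of $\ang N$, thought of as the groups of actions allowed to occur as one transition. Let $\ell:\E\to\Sigma$ be any map. The graph $G(\E,\ell)$ has vertex set $[N]$, and an edge $S\to S\sqcup E$ labelled $\ell(E)$ for each $E\in\E$ disjoint from $S$. Let $K(\E,\ell)$ be the labelled precubical set whose $n$-cubes are the maps
\[T\longmapsto S\sqcup\bigsqcup_{i\in T}E_i,\qquad E_i\in\E,\quad\min E_1<\dots<\min E_n.\]

\begin{cor}\label{sync}
Suppose that each pair $\{E,F\}$ of disjoint elements of $\E$ is determined by $E\sqcup F$ and the multiset $\{\ell(E),\ell(F)\}$. Then the labelled coskeleton of $G(\E,\ell)$ is $\LL(K(\E,\ell))$. Otherwise it is not even cofibrant.
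\end{cor}

\begin{proof}
Under the hypothesis, the only twin of a path with steps $(E,F)$ is the one with steps $(F,E)$. Conditions (C1)--(C5) hold, the path being marked when $\min E<\min F$. The proof of Theorem~\ref{criterion}(3) then produces $K(\E,\ell)$. If the hypothesis fails, a path starting from $\varnothing$ has at least three twins.
\end{proof}

The fibered product in CCS of the cubes $(a_1,\dots,a_m)$ and $(a_{m+1},\dots,a_N)$ is the case where $\E$ consists of the singletons and of the pairs $\{r,s\}$ with $r\leq m<s$ and $a_s=\overline{a_r}$. Then $K(\E,\ell)$ is the labelled directed coskeleton of \cite{Gau08}. If each pair receives a label of its own, the hypothesis holds, and we recover \cite[Theorem~4.1.8]{Gau10}.

If all pairs are labelled $\tau$, the hypothesis holds exactly when the pairs are mutually disjoint. Indeed, two pairs $\{r,s\}$ and $\{r,s'\}$ give two decompositions of $\{r,s,s'\}$ with the same labels, whereas disjoint pairs can be read off from a union of two elements of $\E$. So the inclusion of \cite[Theorem~4.1.5]{Gau10} is an equality if and only if no action has two possible partners.

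\section{Directed paths of a coskeleton}\label{sec-paths}

\subsection*{Cube chains}

\begin{prop}
If $G$ satisfies {\rm(C1)--(C3)}, then $\Ch_{\alpha,\beta}(X)$ has one contractible component for each trace from $\alpha$ to $\beta$.
\end{prop}

\begin{proof}
A cube chain has a trace $u$, which is preserved by morphisms. Let $c,e,J$ be as in \eqref{cyclic}. A cube chain $\xi$ with trace $u$, defined on $W$, is of the form $c\lambda$ for a unique graph map $\lambda:W\to J$. Indeed, by Proposition~\ref{wedge}, the equation $\xi=c\lambda$ says that $\lambda e_W$ is the preimage of $\xi e_W$ under \eqref{cyclic}. By uniqueness, the morphisms $\lambda:\xi\to c$ are natural in $\xi$. So on the cube chains with trace $u$, the identity functor maps to a constant functor.
\end{proof}

\subsection*{The natural realization}

We recall the construction of \cite{Gau24,Gau25}. Spaces are $\Delta$-generated, so that finite products preserve colimits. A flow is a small topological category without identities. A map $f:[m]\to[n]$ of $\hs$ extends to a map $T(f):[0,1]^m\to[0,1]^n$ which is affine on each simplex spanned by a chain.

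The flow $F[n]$ has the elements of $[n]$ as states. Its paths from $S$ to $S'\supsetneq S$ are the continuous maps $\phi:[0,|S'|-|S|]\to[0,1]^n$ from $S$ to $S'$ whose coordinates are nondecreasing and have sum $|S|+t$ at time $t$. Paths are composed by concatenation, and $f$ acts by $T(f)$. The \emph{natural realization} $|Y|_{nat}$ of an $\A$-set $Y$ is the colimit of the $F[n]$ over $\El(Y)$.

\begin{thm}\label{nat}
Let $G$ be any labelled graph, and regard $X$ as an $\A$-set, where $\A$ is $\hs$ or $\os$. The space of paths of $|X|_{nat}$ from $\alpha$ to $\beta$ is a disjoint union of contractible spaces, one for each trace from $\alpha$ to $\beta$.
\end{thm}

\begin{proof}
Both categories are stable under $\otimes$, and in both the factor $g$ of (P1) belongs to the category (for $\os$, see \cite[Section~2]{Gau25}). Let $A_n=\A([n],[n])$, and let $N_n$ be the space of paths of $F[n]$ from $\varnothing$ to $\ang n$. We claim that $|X|_{nat}$ is the flow $Y$ whose states are the vertices of $G$ and whose path space is
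\[\coprod_{n\geq1}X_n\times_{A_n}N_n,\qquad\text{where }[xf,\phi]=[x,T(f)\phi].\]

Let $x\in X_m$ end where $y\in X_n$ begins. Let $\iota_1,\iota_2$ be the inclusions of the two cubes of the wedge $W\subset[m+n]$. By Proposition~\ref{wedge}, there is a cube $z$ with $z\iota_1=x$ and $z\iota_2=y$. Put
\begin{equation}\label{product}
[x,\phi]*[y,\psi]=[z,\,T(\iota_1)\phi*T(\iota_2)\psi].
\end{equation}
The map $T(e_W)$ fixes the path on the right. So $z$ may be replaced by $ze_W$, which depends only on $x$ and $y$. Replacing $z$ by $z(f\otimes g)$ shows that \eqref{product} respects the identifications. It therefore defines a continuous composition.

Each path of $F[n]$ is uniquely of the form $T(\delta)\phi$ with $\delta:[k]\to[n]$ in $\square$ and $\phi\in N_k$. For $x\in X_n$, let $\theta_x$ send it to $[x\delta,\phi]$. By (P1), $\theta_{xf}=\theta_xT(f)$ for every map $f$ of $\A$. Any two composable paths of $F[n]$ are the images of two paths $T(\iota_1)\phi$ and $T(\iota_2)\psi$ under a permutation followed by a map of $\square$. So $\theta_x$ preserves composition. By Proposition~\ref{wedge}, any three composable paths of $Y$ are the images of composable paths under a single $\theta_x$. So $*$ is associative, $Y$ is a flow, and the $\theta_x$ form a cocone.

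Any cocone $(\theta'_x)$ factors through $Y$ by $[x,\phi]\mapsto\theta'_x(\phi)$. This map is well defined, preserves composition by \eqref{product}, and is the only possible factorization. The claim follows.

Let $\Delta\in N_n$ be the diagonal path. Every simplex spanned by a chamber contains the diagonal, and $T(f)$ fixes it for all $f\in M_n$. So the homotopy $\phi\mapsto(1-s)\phi+s\Delta$ of $N_n$ is equivariant. It deforms $X_n\times_{A_n}N_n$ onto the discrete set $X_n/A_n$. This is the set of traces of length $n$ by Proposition~\ref{chambers}(3).
\end{proof}

\begin{cor}\label{notnat}
One has $\os\neq\hs$. Nevertheless, for every $n$ and all $S\subsetneq S'$, the natural realization of $\cosk_1^\os(\os[n]_{\leq1})$ has a contractible space of paths from $S$ to $S'$.
\end{cor}

\begin{proof}
The second statement is Theorem~\ref{nat} for $G=Q_n$ with a single label. The first is stated in \cite[Theorem~3.1.16]{Gau10}, but the map used there is $\gamma_{32}\gamma_{31}$, which belongs to $\os$. We give another example, of a kind used by Hyvernat \cite{Hyv}.

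Define $f\in M_4$ by $f(S)=\ang{|S|}$, except that $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$ are sent to $\{1,3\}$. No transposition $\sigma$ preserves this set of three pairs, so $f\sigma\neq f$. A non-bijective map $g$ of $\os([4],[4])$ has the form $g'\gamma_{ab}$, and so satisfies $g\sigma_{ab}=g$. Hence $f\notin\os$.
\end{proof}

\part{Appendix}

\section{The conjectural presentation}\label{sec-conj}

Let $\sigma_i=\sigma_{i,i+1}$ and $\gamma_i=\gamma_{i,i+1}$. It is conjectured in \cite[Conjecture~3.1.21]{Gau10}, and recalled in \cite[Section~2]{Gau25}, that the finite monoid $\os([n],[n])$ is presented by these generators and the following relations: the Coxeter relations between the $\sigma_i$,
\[\gamma_i^2=\gamma_i,\qquad\gamma_i\sigma_i=\gamma_i,\qquad\gamma_i\gamma_{i+1}\gamma_i=\gamma_{i+1}\gamma_i\gamma_{i+1},\qquad\sigma_{i+1}\gamma_i\sigma_{i+1}=\sigma_i\gamma_{i+1}\sigma_i,\]
and the commutation of $\gamma_i$ with $\gamma_j$ and $\sigma_j$ for $|i-j|>1$.

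\begin{thm}
For every $n\geq4$, the monoid with this presentation is infinite. In particular the conjecture is false.
\end{thm}

\begin{proof}
Let $L$ be the set of symbols $a_k,b_k,c_k,d_k$ with $k\geq0$. Define a partial map $\theta:L^2\to L^2$, depending only on the unordered pair of its arguments, by
\begin{align*}
\{a_k,b_k\}&\mapsto(a_k,b_k),&\{a_k,c_k\}&\mapsto(a_{k+1},b_{k+1}),\\
\{c_k,d_k\}&\mapsto(c_k,d_k),&\{b_k,d_k\}&\mapsto(c_{k+1},d_{k+1}).
\end{align*}
It is undefined elsewhere. Let $\sigma_i$ act on $L^n$ by exchanging the entries $i,i+1$, and let $\gamma_i$ act by applying $\theta$ to them. All relations are immediate, except the braid relation between the $\gamma_i$.

Both sides of that relation are nowhere defined. Indeed, the first application of $\theta$ produces a pair $(a_k,b_k)$ or $(c_k,d_k)$. The second one involves one entry of this pair. If it is defined, it either produces entries of index $k+1$, or reproduces the same pair shifted by one place. The third application then meets two entries of different indices, or two equal entries, and is undefined.

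So the presented monoid acts on $L^n$ by partial maps. The element $\gamma_1\gamma_3\sigma_2$ takes $(a_k,b_k,c_k,d_k,\dots)$ to $(a_{k+1},b_{k+1},c_{k+1},d_{k+1},\dots)$. Its powers are therefore distinct.
\end{proof}

\end{document}
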